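\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\RR}{\mathbb{R}}

\title{A short proof of the covariant Poincar\'e lemma\\
for arbitrary Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Below top form degree, the covariant Poincar\'e lemma reduces the
cohomology of the exterior derivative in the cohomology of the gauge
part of the BRST differential to a computation with the curvature
$2$-forms and the ghosts alone. Barkallil, Barnich and Schomblond
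established it for arbitrary (super) Lie algebras. A short and
self-contained proof of their theorem is given, for polynomials as well
as formal power series, and including the statement in top form degree.
The linearized problem is solved by adjoining a constant ghost for
ghost. The adjoint of the linearized exterior derivative anticommutes
with the BRST differential whatever the structure constants are, and the
nonabelian result follows by inverting a triangular operator.
\end{abstract}

\section{Introduction}

Counterterms and anomalies of gauge theories are constrained by the
Wess-Zumino consistency condition \cite{WZ}. With the antifields left
aside, solving this condition means computing the cohomology
$H(\gamma|d)$ of the gauge part $\gamma$ of the BRST differential,
modulo the exterior derivative $d$, in the algebra $\cA$ of local forms
(see \cite{BBH} for a review). The descent equations were first analyzed
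in the small algebra $\cB$ built from the connection $1$-forms, the
ghosts and their exterior derivatives \cite{DTV}. To pass from $\cB$ to
$\cA$, one has to know the cohomology of $d$ acting in $H(\gamma,\cA)$.
It is given by the covariant Poincar\'e lemma.

For reductive Lie algebras, the lemma is due to Brandt, Dragon and
Kreuzer \cite{BDK} and to Dubois-Violette, Henneaux, Talon and Viallet
\cite{DHTV}. The latter authors treat one abelian field by descent
equations, add further abelian fields one at a time, average over the
compact gauge group, covariantize, and bring in the ghosts through the
K\"unneth formula. Dragon and Brandt \cite{DB} have given a simplified
proof, in which the linearized lemma is obtained by induction on the form
degree. These arguments rest on complete reducibility, which fails for
algebras such as $iso(2,1)$.

The general case was settled by Barkallil, Barnich and Schomblond
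\cite[Theorem 1]{BBS}, and theirs is the only proof of it that we know.
They expand in the number of fields and prove a linearized statement for
forms carrying any number of additional Lie algebra indices. This is done
by nested inductions on the form degree and the number of derivatives,
with a homotopy built from higher Euler operators. Cocycles and
coboundaries are then treated by separate recursions, and a further count
shows that these recursions stop for polynomials.

The purpose of this paper is to prove the same theorem more simply. Two
observations do the work. First, once a constant ghost for ghost $u^a$ is
added to the abelian BRST complex, the linearized lemma follows from the
algebraic Poincar\'e lemma and the identity $(s+d)(A^a+C^a)=dA^a-u^a$.
Second, the linearized exterior derivative commutes with \emph{all}
linear transformations of the Lie algebra index. This set of
transformations is closed under taking adjoints, even when the gauge
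algebra is not. Hodge theory therefore provides a homotopy that is
compatible with every set of structure constants. One invertible operator
then takes care of cocycles and coboundaries, of polynomials and power
series, and of Lie algebras and superalgebras together.

Several ingredients are borrowed. The covariant variables are those of
\cite{BDK,DHTV}. Ordering by the number of derivatives, so as to end with
polynomials in the curvature $2$-forms whose coefficients are spacetime
forms, is done in \cite{DHTV}. That a homotopy which ignores the Lie
algebra indices is compatible with rigid gauge transformations is used in
\cite{BBS}. Fock space Laplacians were applied to BRST cohomology by
Dixon \cite{Dixon}. The variable $u^a$ is the degree two generator of the
Weil algebra \cite{Cartan}, and the identity above is an abelian
truncation of the one of topological Yang-Mills theory \cite{BS}. What we
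believe to be new is the use of the two observations to prove the lemma.
The consequences for $H(\gamma|d,\cA)$ are derived in
\cite[sections 4.2 and 4.3]{BBS} and are not repeated here.

\section{Generalities and conventions}

Let $\cG$ be a finite dimensional real Lie algebra or Lie superalgebra
with structure constants $f^a_{bc}$. All algebras below are
supercommutative: $dx^\mu$ is odd, $A^a_\mu$ has the parity of the index
$a$, and $C^a$ has the opposite parity. Derivatives act from the left. If
$\cG$ carries a further grading, only the parity matters.

Let $\Omega$ be the algebra of forms on $\RR^n$, with differential $d_x$.
Its coefficients may be taken smooth or polynomial. The algebra $\cA$
consists either of the polynomials or of the formal power series in
$A^a_\mu$, $C^a$ and their derivatives, with coefficients in $\Omega$. A
formal power series is a sum $\sum_{M\geq0}a_M$, where $a_M$ is a
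polynomial of homogeneity $M$ in these variables. We write
$d=dx^\mu\partial_\mu$, with $\partial_\mu$ the total derivative. The
differential $\gamma$ is the odd derivation that vanishes on $\Omega$,
commutes with $\partial_\mu$ and satisfies
\begin{equation}
\gamma A_\mu=\partial_\mu C+[A_\mu,C],\qquad \gamma C=-\tfrac12[C,C].
\end{equation}
It anticommutes with $d$, which thus induces a differential $d^\#$ in
$H(\gamma,\cA)$. The small algebra $\cB\subset\cA$ is generated over
$\RR$ by $A^a=dx^\mu A^a_\mu$, $C^a$, $dA^a$ and $dC^a$. It contains the
curvature $F^a=dA^a+\frac12[A,A]^a=\frac12dx^\mu dx^\nu F^a_{\mu\nu}$.
We work at fixed ghost number, which is not displayed. A superscript on a
cohomology space gives the form degree.

We use the following standard tools.

\paragraph{Long exact sequence.} If a quotient complex $K/K'$ has no
cohomology in degrees $<n$, then $H^p(K')\to H^p(K)$ is bijective for
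$p<n$ and injective for $p=n$.

\paragraph{Contractible pairs.} Suppose that a differential $\delta$ maps
some generators $y^i$ to other generators $z^i$ and preserves the
subalgebra of the remaining generators. With
$\rho=y^i\partial/\partial z^i$, the anticommutator $\{\delta,\rho\}$
counts the $y^i$ and $z^i$. Hence the inclusion of this subalgebra is an
isomorphism in cohomology, and its inverse is given by setting $y=z=0$.

\paragraph{Fock product.} On a real polynomial algebra with even or odd
generators $\xi^i$, declare the non-zero monomials $\prod_i(\xi^i)^{k_i}$
orthogonal, with squared norm $\prod_ik_i!$. This scalar product is
positive definite, and $\partial/\partial\xi^i$ is adjoint to
multiplication by $\xi^i$. We only use it for operators that are
homogeneous for a grading with finite dimensional pieces. For a
differential $\delta$ of this kind,
$H(\delta)\simeq\ker\{\delta,\delta^*\}=\ker\delta\cap\ker\delta^*$.

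\medskip
Finally, we need the algebraic Poincar\'e lemma in its simplest form. The
argument is the usual one (cf.\ \cite{BDK,DB}), written with the Fock
product.

\begin{lemma}\label{lem:apl}
Consider forms with constant coefficients that are polynomials of
homogeneity $N>0$ in finitely many even or odd fields $\phi^i$ and their
derivatives. On these, $d$ has no cohomology in form degree $p<n$.
\end{lemma}

\begin{proof}
Take as generators the $dx^\mu$ and
$\phi^i_\alpha=\partial^\alpha\phi^i/\sqrt{\alpha!}$, with $\alpha$ a
multi-index. Then $\partial_\mu$ and $\partial_\mu^*$ are the derivations
\[
\partial_\mu\phi^i_\alpha=\sqrt{\alpha_\mu+1}\,\phi^i_{\alpha+\mu},\qquad
\partial_\mu^*\phi^i_\alpha=\sqrt{\alpha_\mu}\,\phi^i_{\alpha-\mu},
\]
so that $[\partial_\nu^*,\partial_\mu]=\delta_{\mu\nu}N$. It follows that
$\{d,d^*\}=\sum_\mu\partial_\mu\partial_\mu^*+(n-p)N$, which is positive
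definite for $p<n$.
\end{proof}

\section{The exterior derivative in covariant variables}

Let $F^0_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu$. Among the
derivatives $\partial_{\mu_1}\cdots\partial_{\mu_k}F^{0a}_{\nu\lambda}$,
$k\geq0$, choose a basis $F^{0a}_\Delta$ of their linear span, making the
same choice for every $a$, and put $|\Delta|=k$. Then
\begin{equation}\label{m}
\partial_\mu F^{0a}_\Delta=m_{\mu\Delta}^\Gamma F^{0a}_\Gamma,
\qquad |\Gamma|=|\Delta|+1,
\end{equation}
with numbers $m_{\mu\Delta}^\Gamma$ that do not depend on $a$. Let
$F^a_\Delta$ be the corresponding covariant derivative
$D_{\mu_1}\cdots D_{\mu_k}F^a_{\nu\lambda}$, so that
$\gamma F_\Delta=[F_\Delta,C]$. Let $Y$ stand for the symmetrized
derivatives $\partial_{(\mu_1}\cdots\partial_{\mu_{k-1}}A^a_{\mu_k)}$,
$k\geq1$, and let $Z=\gamma Y$. The linear part of $Z$ is
$Z^0=\partial_{\mu_1}\cdots\partial_{\mu_k}C^a$.

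Symmetrization annihilates the $F^0_\Delta$ and changes any derivative of
$A_\mu$ by a combination of them. Hence $Y,Z^0,C,F^0_\Delta$ form a basis
for the span of the fields and their derivatives. The nonlinear terms of
$Z$ and $F_\Delta$ only involve variables with fewer derivatives than
their linear parts. Therefore $Y,Z,C,F_\Delta$ are free generators of
$\cA$ over $\Omega$. This change of variables and its inverse preserve
the number of lower spacetime indices and do not lower the homogeneity.
In particular, they apply to power series.

We introduce three subalgebras $\cP\subset\cU\subset\cI$ of $\cA$, all
stable under $\gamma$:
\begin{itemize}
\item $\cI$ consists of the elements that do not depend on $Y,Z$;
\item $\cP$ is generated over $\RR$ by the $2$-forms $F^a$ and the $C^a$;
\item $\cU=\Omega\cdot\cP$.
\end{itemize}
The map $\pi:\cA\to\cI$ sets $Y=Z=0$. In $\cI$, homogeneity refers to the
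variables $F_\Delta,C$, and the \emph{order} $\ell$ of a monomial is the
sum of the $|\Delta|$ over its factors $F^a_\Delta$.

\begin{lemma}\label{lem:cov}
The inclusions induce isomorphisms $H(\gamma,\cI)\simeq H(\gamma,\cA)$
and $H(\gamma,\cP)\simeq H(\gamma,\cB)$. Under the first one, $d^\#$ is
induced by the derivation $\nabla=\pi d$ of $\cI$, which anticommutes
with $\gamma$ and acts on $\cU$ as $d_x$. Furthermore,
\begin{equation}\label{d0}
\nabla=d_0+d',\qquad
d_0=dx^\mu\,m_{\mu\Delta}^\Gamma\,F^a_\Gamma
\frac{\partial}{\partial F^a_\Delta},
\end{equation}
where $d'$ does not raise the order and does not lower the homogeneity.
\end{lemma}

\begin{proof}
The $Y,Z$ are contractible pairs and $\pi$ commutes with $\gamma$. This
gives the first isomorphism, the description of $d^\#$, and
$\{\nabla,\gamma\}=0$. The algebra $\cB$ is generated by
$A^a,\gamma A^a,F^a,C^a$. The homotopy $\rho=Y\partial/\partial Z$ sends
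$\gamma A^a$ to $A^a$ and annihilates the other three, so it preserves
$\cB$. Since $\pi\cB=\cP$, the second isomorphism follows.

From $dC=-\gamma A-[A,C]$ and $dF=-[A,F]$ we get
$\nabla C^a=0=\nabla F^a$, so that $\nabla=d_x$ on $\cU$. Finally,
$\pi\partial_\mu F^a_\Delta$ is a polynomial in the $F_\Gamma$ whose
linear part is $m^\Gamma_{\mu\Delta}F^a_\Gamma$, by \eqref{m}. Each of
its monomials has $|\Delta|+3$ spacetime indices, while a monomial with
$k$ factors and order $\ell$ has $2k+\ell$ of them. The nonlinear terms
thus have order $\ell<|\Delta|$. Together with $d_x$, they make up $d'$.
\end{proof}

As $\nabla\cP=0$, the classes of $H(\gamma,\cA)$ that come from $\cB$ are
$d^\#$ closed.

\section{Covariant Poincar\'e lemma for arbitrary (super) Lie algebras}

\subsection{Formulation}

\begin{theorem}[Covariant Poincar\'e lemma \cite{BBS}]\label{thm}
For polynomials as well as for formal power series, the map
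\begin{equation}\label{main}
H^p(\gamma,\cB)\longrightarrow H^p\big(d^\#,H(\gamma,\cA)\big)
\end{equation}
induced by the inclusion $\cB\subset\cA$ is bijective for $0\leq p<n$ and
injective for $p=n$.
\end{theorem}

In terms of representatives, with $a,a',\omega,\omega'\in\cA$ and
$b,\varpi\in\cB$, the theorem makes two assertions. If $a$ is a $\gamma$
cocycle of form degree $p<n$, then
\begin{equation}
da+\gamma\omega=0\quad\Longleftrightarrow\quad
a=b+da'+\gamma\omega',\quad \gamma b=0=\gamma a'.
\end{equation}
If $b$ has form degree $p\leq n$, then
\begin{equation}
b+da'+\gamma\omega'=0,\quad\gamma b=0=\gamma a'
\quad\Longrightarrow\quad b=\gamma\varpi.
\end{equation}

\subsection{Proof of theorem \ref{thm}}

We compute the cohomology of $d_0$, deduce that $\cI/\cU$ contributes
nothing below form degree $n$, and apply the ordinary Poincar\'e lemma in
$\cU$.

\subsubsection{The linearized problem and a ghost for ghost}

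Let $\cV$ be the algebra of real polynomials in $dx^\mu$ and
$F^a_\Delta$, and let $\cW\subset\cV$ be the subalgebra generated by
$dx^\mu$ and the $2$-forms $F^a$. Renaming $F_\Delta$ as $F^0_\Delta$
turns $d_0$ into $d$ and $F^a$ into $dA^a$. Thus $d_0$ is a differential
on $\cV$ that vanishes on $\cW$.

Introduce variables $u^a$ of degree $2$, with the parity of the index
$a$. Let $\Lambda[u]$ be the algebra of real polynomials in $dx^\mu$ and
$u^a$.

\begin{lemma}\label{lem:lin}
The substitution $u^a\mapsto F^a$ induces a map
$\Lambda[u]\to H(d_0,\cV)$ that is bijective in degrees $<n$ and
injective in degree $n$.
\end{lemma}

\begin{proof}
Let $\cR$ be the algebra of real polynomials in $dx^\mu$, $u^a$, and the
fields $A^a_\mu,C^a$ with their derivatives. The $u^a$ are constants,
$\partial_\mu u^a=0$. Define an odd derivation $s$, commuting with
$\partial_\mu$, by
\begin{equation}
sA^a_\mu=\partial_\mu C^a,\qquad sC^a=-u^a,\qquad su^a=0=s\,dx^\mu.
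\end{equation}
Then $s^2=0=\{s,d\}$. So $Q=s+d$ is a differential for the total degree,
in which $dx^\mu$, $C^a$ and $u^a$ count $1$, $1$ and $2$. Both
$\Lambda[u]$, on which $Q=0$, and $\cV$, renamed as above so that
$Q=d_0$, are subcomplexes of $\cR$. We compare $\cR$ with each of them.

(i) For $s$, the generators $(Y,Z^0)$ and $(C,-u)$ are contractible
pairs, and the remaining ones generate $\cV$. Hence $\cR/\cV$ has no $s$
cohomology. It has no $Q$ cohomology either: in a $Q$ cocycle, the
component of lowest form degree is $s$ closed, hence equal to some $sr$,
and subtracting $Qr$ raises the lowest form degree. Therefore
$H(d_0,\cV)\simeq H(Q,\cR)$.

(ii) By lemma \ref{lem:apl}, $\cR/\Lambda[u]$ has no $d$ cohomology in
form degrees $<n$. It then has no $Q$ cohomology in total degrees $<n$:
in such a $Q$ cocycle, the component of highest form degree is $d$
closed, hence equal to some $dr$, and subtracting $Qr$ lowers the highest
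form degree. Therefore $\Lambda[u]\to H(Q,\cR)$ is bijective in degrees
$<n$ and injective in degree $n$.

Since $sA^a=-dC^a$, we have
\begin{equation}
Q(A^a+C^a)=dA^a-u^a .
\end{equation}
So $u^a$ and $F^a=dA^a$ define the same element of the algebra
$H(Q,\cR)$, and the map in (ii) is the one of the lemma.
\end{proof}

In particular, the substitution identifies $\Lambda[u]$ with $\cW$ in
degrees $\leq n$. Writing $\cP^{2k}$ for the part of $\cP$ of form degree
$2k$, we obtain
\begin{equation}\label{U}
\cU\simeq\bigoplus_{q+2k\leq n}\Omega^q\otimes\cP^{2k}.
\end{equation}

\subsubsection{A homotopy compatible with all structure constants}

Equip $\cV$ with the Fock product of the generators $dx^\mu,F^a_\Delta$.
The pieces of fixed form degree, homogeneity and order are finite
dimensional. Let $\Pi$ be the orthogonal projector onto $\cW$, and set
\begin{equation}
h=d_0^*=\sum m^\Gamma_{\mu\Delta}\,F^a_\Delta
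\frac{\partial}{\partial F^a_\Gamma}\frac{\partial}{\partial\,dx^\mu},
\qquad \Box=\{d_0,h\}.
\end{equation}
These operators preserve the homogeneity. The operator $h$ lowers the
order by one, while $\Pi$ and $\Box$ preserve it. For polynomials,
$\cI=\Omega^0\otimes\cV\otimes\RR[C]$ and
$\cU=\Omega^0\otimes\cW\otimes\RR[C]$, and we let the three operators act
on the middle factor. On power series they act term by term. In both
cases $\Pi\cI=\cU$.

\begin{lemma}\label{lem:hodge}
On $\cI$, one has $\{h,\gamma\}=0=[\Pi,\gamma]$ and $h\,\cU=0$. In form
degrees $<n$, $\Box$ is invertible on $\cI/\cU$, with an inverse that
preserves order and homogeneity.
\end{lemma}

\begin{proof}
Consider the operators
\begin{equation}
E^b_a=\sum_\Delta F^b_\Delta\frac{\partial}{\partial F^a_\Delta},
\qquad (E^b_a)^*=E^a_b .
\end{equation}
They supercommute with $d_0$, because the $m^\Gamma_{\mu\Delta}$ do not
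depend on the Lie algebra index, and they preserve $\cW$. Taking
adjoints, we see that they also supercommute with $h$ and preserve
$\cW^\perp$, so that they commute with $\Pi$. On $\cI$, $\gamma$ is the
sum of $-\frac12[C,C]^a\partial/\partial C^a$ and of a linear combination
of the $C^cE^b_a$. Hence $\{h,\gamma\}=0=[\Pi,\gamma]$.

The elements of $\cW$ have order $0$, so $h\cW=0$ and
$\cW\subset\ker\Box$. Conversely, let $v\in\cV$ have form degree $<n$ and
satisfy $\Box v=0$, that is, $d_0v=0=hv$. By lemma \ref{lem:lin},
$v=w+d_0v'$ with $w\in\cW$. Then
$\|d_0v'\|^2=\langle v',h(v-w)\rangle=0$, so $v\in\cW$. The self-adjoint
operator $\Box$ thus has kernel $\cW$ in form degrees $<n$, and is
invertible on each finite dimensional piece of $\cV/\cW$ in these
degrees.
\end{proof}

\subsubsection{Completing the proof}

The operators $\gamma$, $\nabla$, $d_0$ and $h$ preserve $\cU$, so they
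act on $\cI/\cU$. Since the projector $\Pi$ commutes with $\gamma$, the
sequence
\begin{equation}\label{ses}
0\longrightarrow H(\gamma,\cU)\longrightarrow H(\gamma,\cI)
\longrightarrow H(\gamma,\cI/\cU)\longrightarrow0
\end{equation}
is exact. The operator $\nabla$ induces maps $d^\#$ on its three terms.
By lemma \ref{lem:cov}, $(d^\#)^2=0$ on the middle term, and therefore on
the other two. So \eqref{ses} is an exact sequence of complexes.

\paragraph{The quotient.} On $\cI/\cU$, in form degrees $<n$, consider
\begin{equation}
L=\{\nabla,h\}=\Box+R,\qquad R=\{d',h\}.
\end{equation}
By lemma \ref{lem:cov}, $R$ strictly lowers the order and does not lower
the homogeneity. Hence $L$ has the inverse
\begin{equation}
L^{-1}=\sum_{j\geq0}(-\Box^{-1}R)^j\,\Box^{-1}.
\end{equation}
Indeed, the sum is finite on every polynomial, and it extends term by
term to power series because it does not lower the homogeneity.

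Both $\nabla$ and $h$ anticommute with $\gamma$, so $L$ and $L^{-1}$
commute with $\gamma$. Consequently, the induced map
$L^\#=\{d^\#,h^\#\}$ is invertible on $H^p(\gamma,\cI/\cU)$ for $p<n$. It
commutes with $d^\#$ because $(d^\#)^2=0$. Now let $c$ be a $d^\#$ closed
class of form degree $p<n$, and put $c'=(L^\#)^{-1}h^\#c$. Then
\begin{equation}
L^\#d^\#c'=d^\#h^\#c=L^\#c,
\end{equation}
so $c=d^\#c'$. The last complex in \eqref{ses} thus has no cohomology in
form degrees $<n$. By the long exact sequence,
\begin{equation}\label{step1}
H^p\big(d^\#,H(\gamma,\cU)\big)\longrightarrow
H^p\big(d^\#,H(\gamma,\cI)\big)
\end{equation}
is bijective for $p<n$ and injective for $p=n$.

\paragraph{The subalgebra.} By \eqref{U} and lemma \ref{lem:cov},
\begin{equation}
H(\gamma,\cU)\simeq\bigoplus_{q+2k\leq n}
\Omega^q\otimes H^{2k}(\gamma,\cP),\qquad d^\#=d_x .
\end{equation}
For each $k$, this is the de Rham complex of $\RR^n$, cut off at
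$q=n-2k$ and tensored with a fixed vector space. In form degrees
$q+2k<n$, the ordinary Poincar\'e lemma leaves only the constants in
$\Omega^0$. In form degree $n$, the summand with $q=0$ contains no
non-zero coboundary. Hence
\begin{equation}\label{step2}
H^p(\gamma,\cP)\longrightarrow H^p\big(d^\#,H(\gamma,\cU)\big)
\end{equation}
is also bijective for $p<n$ and injective for $p=n$. Under the
isomorphisms of lemma \ref{lem:cov}, the map \eqref{main} is
\eqref{step2} followed by \eqref{step1}. This proves theorem \ref{thm}.
\qed

\end{document}
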